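\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ex}{\mathcal{R}}
\newcommand{\Do}{\Delta^\circ(\Theta)}
\newcommand{\mps}{\mathrm{mps}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\Hess}{\mathrm{Hess}\,}

\title{Kinks and the Cost of Optimally Acquired Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when an \emph{indirect cost} of information, the minimized cost of producing experiments by sequential learning, is uniformly posterior separable (UPS). Bloedel and Zhong (2025) show that it is UPS if it has a continuously differentiable divergence. We show that it is UPS \emph{if and only if} it is linear in mixtures at a dense set of priors and has no kink at a dense set of priors. Density cannot be weakened in either condition. We also describe all other posterior separable indirect costs: (i) the kink at the prior equals the rate at which the potential function changes with the prior; and (ii) these costs are generated by belief-dependent quasi-metrics, and need not be sums of UPS and quasi-metric costs. As an application, the UPS costs with rich domain that prior-invariant technologies generate are exactly the sums of Wald costs over disjoint pairs of states.
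\end{abstract}

\section{Introduction}

Models of flexible information acquisition usually price an experiment by the expected value of a divergence $D(q\mid p)$ between the posterior $q$ and the prior $p$. Such costs are \emph{posterior separable}. Many models assume more, namely that one convex potential $H$ serves for all priors:
\[
C^H(\pi):=\E_\pi[H(q)-H(p)].\tag{UPS}
\]
Bloedel and Zhong (2025), henceforth BZ, derive the second assumption from cost minimization. They show that the indirect costs of a decision-maker (DM) who learns sequentially are exactly the \emph{sequential learning-proof} (SLP) costs. Their Theorem 2 then shows that an SLP cost is \emph{Regular} if and only if it is UPS with a continuously differentiable potential. For SLP costs, Regularity means posterior separability with a divergence that, together with its posterior-gradient, is jointly continuous in the two beliefs.

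This theorem leaves two gaps. First, Regularity is not necessary for UPS. It is also hard to check, because it concerns the smoothness of a cost that is itself the solution of an optimization problem. Second, the theorem is silent on posterior separable indirect costs that are not Regular, such as BZ's Minimal Likelihood Ratio (MLR) cost. We address both gaps.

\paragraph{Foundations for Uniform Posterior Separability.} Our first contribution is a necessary and sufficient version of BZ's theorem. A cost is \emph{Linear} at a prior if a fair coin flip between two experiments costs the average of their costs. It is \emph{Flat} at a prior if moving the belief by $\pm\epsilon$ costs $o(\epsilon)$. We show (Theorem \ref{thm:main}) that
\[
C\text{ is UPS}\iff C\text{ is SLP, densely Linear, and densely Flat.}
\]
No continuity, measurability, or differentiability away from the prior is assumed. The dense sets may be countable and disjoint, but they cannot miss any ball (Proposition \ref{prop:tight}). The result yields a dichotomy: a posterior separable indirect cost is either UPS or has a kink of uniformly positive size throughout an open set of priors.

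\paragraph{Posterior Separable Indirect Costs.} Our second contribution is to describe the second branch of this dichotomy. A posterior separable indirect cost has a potential $H_p$ for each prior $p$. At all but countably many points of each line, the speed at which $H_p$ changes is \emph{exactly} the size of the kink at $p$ (Theorem \ref{thm:kink}).

BZ identify two sources of posterior separable indirect costs: Bregman divergences and quasi-metrics. One might conjecture that their sums exhaust the class. We show that they do not, even if the quasi-metric may depend on the true state. The class is generated by quasi-metrics that depend \emph{concavely} on the posterior (Theorem \ref{thm:rep}).

\paragraph{Applications.} Flatness, unlike Regularity, passes from a direct cost to its indirect cost. Hence the conditions in BZ's Theorem 4 are necessary for the indirect cost even to be posterior separable (Corollary \ref{cor:map}). We also remove the smoothness and positivity hypotheses from the characterization of UPS costs in BZ's Theorem 6 (Theorem \ref{thm:spi}). The answer changes: prior-invariant technologies generate nonzero UPS costs on every finite state space, but only by splitting the states into disjoint pairs.

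\paragraph{Roadmap.} Section \ref{sec:model} sets up the model. Sections \ref{sec:ups} and \ref{sec:ps} contain the main results, and Section \ref{sec:app} the applications. Section \ref{sec:disc} treats boundary beliefs and states what remains open. All proofs are in Appendix \ref{app}.

\subsection{Related Literature}

The closest work is BZ, whose framework we use unchanged. The earlier draft of Zhong (2020, Theorem 2) also concludes that posterior separable indirect costs are UPS, for smooth direct costs and under the convention that the divergence of the indirect cost is smooth in both beliefs. The UPS class is due to Caplin, Dean, and Leahy (2022). Morris and Strack (2019) derive it from diffusion sampling and introduce the Wald cost. Denti, Marinacci, and Rustichini (2022) study the conflict between UPS costs and prior-invariant technologies. Li and Liu (2026) derive large-scale costs from the sequential sampling of a fixed experiment.

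BZ prove their Theorem 2 by a first-order condition and mollification, building on the characterization of Bregman divergences in Banerjee, Guo, and Wang (2005). We keep their first step, the average-case triangle inequality of their Lemma A.3. We then read this inequality as an incentive constraint and use an envelope argument in the spirit of Milgrom and Segal (2002), together with concave envelopes as in Kamenica and Gentzkow (2011). The passage from dense sets to lines is the standard Kuratowski--Ulam argument.

\section{Model}\label{sec:model}

\subsection{Primitives}

The state space $\Theta$ is finite, with $|\Theta|\ge2$. Let $\Do$ be the set of full-support beliefs and $\T:=\{v\in\R^\Theta:\sum_\theta v(\theta)=0\}$. Topological notions are relative to the affine hull of $\Delta(\Theta)$, and $\|\cdot\|$ is the Euclidean norm.

A \emph{random posterior} is an element $\pi$ of $\Ex:=\Delta(\Delta(\Theta))$. Its \emph{prior} is $p_\pi:=\E_\pi[q]$. The set of point masses is $\Ex^\varnothing$, and $\ge_\mps$ is the mean-preserving spread order. A \emph{cost function} is a map $C:\Ex\to[0,\infty]$ that vanishes on $\Ex^\varnothing$. Its \emph{domain} is the set where it is finite. We write $\succeq$ for the pointwise order, and $C(\sigma,p)$ for the cost of the random posterior that experiment $\sigma$ induces from prior $p$.

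Throughout, $W\subseteq\Do$ is nonempty, open, and convex. We let $\Delta(W)$ be the set of $\pi$ whose (compact) support lies in $W$, and $\C_W$ the set of costs with domain $\Delta(W)\cup\Ex^\varnothing$. If $W=\Do$, such costs have \emph{rich domain}. A cost $C\in\C_W$ is \emph{Posterior Separable} if $C(\pi)=\E_\pi[D(q\mid p_\pi)]$ on $\Delta(W)$ for some $D\ge0$ with $D(p\mid p)=0$. It is \emph{UPS} if it equals $C^H(\pi):=\E_\pi[H(q)]-H(p_\pi)$ on $\Delta(W)$ for some convex $H:W\to\R$.

\subsection{Sequential Learning and Indirect Cost}

A \emph{two-step strategy} is a distribution $\Pi$ over second-round random posteriors $\pi_2$ whose support has only finitely many elements outside $\Ex^\varnothing$. Its first round $\pi_1$ is the law of $p_{\pi_2}$. Set
\[
\Psi(C)(\pi):=\inf\big\{C(\pi_1)+\E_\Pi[C(\pi_2)]:\ \E_\Pi[\pi_2]\ge_\mps\pi\big\},\qquad \Phi(C):=\lim_{n\to\infty}\Psi^n(C).
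\]
The \emph{indirect cost} of the \emph{direct cost} $C$ is $\Phi(C)$, and $C$ is \emph{SLP} if $\Psi(C)=C$. We call $C$ \emph{Monotone} if it is increasing in $\ge_\mps$, and \emph{Subadditive} if $C(\E_\Pi[\pi_2])\le C(\pi_1)+\E_\Pi[C(\pi_2)]$ for every two-step strategy. We use the following results freely.

\begin{fact}[BZ, Theorem 1 and Corollary 1]
The indirect costs are exactly the SLP costs, and these are exactly the Monotone and Subadditive costs. Moreover, $\Phi(C)$ is the largest SLP cost below $C$.
\end{fact}

\begin{fact}[BZ, Lemmas A.1, A.2, B.3, and D.1]
An SLP cost is convex on the random posteriors with a given prior, and $C(\alpha\pi+(1-\alpha)\delta_{p_\pi})=\alpha C(\pi)$ whenever $C(\pi)<\infty$ and $\alpha\in[0,1]$. UPS costs are SLP, and so are suprema of SLP costs. In particular, an SLP cost stays SLP when it is restricted to a convex set of beliefs.
\end{fact}

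A cost is \emph{Regular} if $\lim_{\alpha\downarrow0}C(\alpha\pi+(1-\alpha)\delta_{p_\pi})/\alpha=\E_\pi[D(q\mid p_\pi)]$ on its domain, where $D$ and its gradient in $q$ are jointly continuous. BZ's Theorem 2 states that $C\in\C_W$ is SLP and Regular if and only if $C=C^H$ for a continuously differentiable convex $H$.

\subsection{Illustrative Examples}

\begin{eg}[A Nonsmooth Potential]\label{eg:max}
The cost $C^H$ on $\Do$ with $H(q)=\max_\theta q(\theta)$ is UPS, but it is not Regular.
\end{eg}

\begin{eg}[Poisson Sampling]\label{eg:mlr}
BZ's cost $C_\MLR$ has divergence $D_\MLR(q\mid p):=1-\min_\theta q(\theta)/p(\theta)$. It is SLP and Posterior Separable, but it is not UPS.
\end{eg}

Both divergences have kinks at the prior. In Example \ref{eg:max} this happens on a nowhere dense set of priors, and in Example \ref{eg:mlr} it happens everywhere. We show next that this is the relevant difference.

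\section{Foundations for Uniform Posterior Separability}\label{sec:ups}

\subsection{Characterization}

Let $\beta(p,y):=\frac12\delta_{p+y}+\frac12\delta_{p-y}$.

\begin{definition}
A cost function $C$ is:
\begin{enumerate}[label=(\roman*),noitemsep]
\item \emph{Linear at $p\in W$} if $C(\frac12\pi+\frac12\pi')=\frac12C(\pi)+\frac12C(\pi')$ for all finitely supported $\pi,\pi'\in\Delta(W)$ with prior $p$;
\item \emph{Flat at $p\in W$} if $C(\beta(p,\epsilon v))/\epsilon\to0$ as $\epsilon\downarrow0$, for every $v\in\T$.
\end{enumerate}
It is \emph{densely} Linear (Flat) if it is Linear (Flat) at a dense set of priors in $W$.
\end{definition}

\begin{thm}\label{thm:main}
For every $C\in\C_W$,
\[
C\text{ is UPS}\iff C\text{ is SLP, densely Linear, and densely Flat.}
\]
Moreover:
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $C=C^H$, then $H$ is differentiable at $p$ if and only if $C$ is Flat at $p$.
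\item If $C$ is SLP and densely Linear but not UPS, then there are a nonempty open $U\subseteq W$, a direction $v\in\T$, and $c>0$ such that
\[
C(\beta(p,\epsilon v))\ge c\,\epsilon\qquad\text{for all $p\in U$ and all $\epsilon>0$ with $p\pm\epsilon v\in W$.}
\]
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

A Regular SLP cost is Linear and Flat at every prior, and a differentiable convex function is continuously differentiable. So Theorem \ref{thm:main} contains BZ's Theorem 2. It also covers every convex potential, including that of Example \ref{eg:max}.

The dichotomy has a behavioral meaning. Consider a bet with payoffs $\pm a\cdot(q-p)$, where $a\in\T\setminus\{0\}$, so that the DM is indifferent at the prior $p$. If $C$ is Flat at $p$, she always learns something, however small the stakes: $\beta(p,\epsilon a)$ has value of order $\epsilon$ and cost $o(\epsilon)$. In case (ii), the cost is Posterior Separable (Lemma \ref{lem:pot}), and at each $p\in U$ its divergence has two distinct subgradients $\xi,\xi'\in\T$. Hence $C(\pi)\ge\E_\pi|a\cdot(q-p)|$ at that prior, for $a=(\xi-\xi')/2$. It is then optimal to take this bet without learning.

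\subsection{Tightness}

Neither density requirement can be relaxed.

\begin{prop}\label{prop:tight}
For every closed ball $B\subseteq W$ of positive radius, there are SLP costs $C_1,C_2\in\C_W$, neither of them UPS, such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $C_1$ is Linear everywhere and Flat outside $B$;
\item $C_2$ is Flat everywhere and Linear outside $B$.
\end{enumerate}
Thus, for $S,S'\subseteq W$, the statement ``every SLP cost in $\C_W$ that is Linear on $S$ and Flat on $S'$ is UPS'' is true if and only if both $S$ and $S'$ are dense.
\end{prop}
\begin{proof}
See Appendix \ref{app:tight}.
\end{proof}

\begin{remark}
BZ's proof of their Theorem 2 uses only Subadditivity. Theorem \ref{thm:main} needs Monotonicity too. The cost with divergence $\mathbf 1\{p=p_0\ne q\}$ is Subadditive, Linear everywhere, and Flat except at $p_0$, but it is not UPS.
\end{remark}

\section{Posterior Separable Indirect Costs}\label{sec:ps}

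We now drop Flatness. The starting point is a form of BZ's Lemma A.3, extended here to densely Linear costs.

\begin{lem}\label{lem:pot}
For $C\in\C_W$, the following are equivalent:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $C$ is SLP and densely Linear;
\item $C$ is SLP and Posterior Separable;
\item there are convex functions $H_p:W\to\R$, $p\in W$, such that
\begin{equation}\label{eq:ic}
C(\pi)=C^{H_{p_\pi}}(\pi)\ge C^{H_p}(\pi)\qquad\text{for all }\pi\in\Delta(W),\ p\in W.
\end{equation}
\end{enumerate}
Each \emph{local potential} $H_p$ is unique up to an affine function.
\end{lem}
\begin{proof}
See Appendix \ref{app:prelim}.
\end{proof}

\subsection{Kinks and Prior-Dependence}

For a cost as in Lemma \ref{lem:pot}, define
\[
\kappa(p;v):=\lim_{\epsilon\downarrow0}\frac{2\,C(\beta(p,\epsilon v))}{\epsilon},\qquad
e(p,r):=\sup\big\{C(\pi)-C^{H_r}(\pi):\ \pi\in\Delta(W),\ p_\pi=p\big\}.
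\]
The \emph{kink} $\kappa(p;v)$ is the jump in the slope of $H_p$ at $p$ in direction $v$. The \emph{pricing error} $e(p,r)$ is the largest mistake made at prior $p$ by using the potential of prior $r$. The cost is UPS if and only if $e\equiv0$. Also let
\[
m(z\mid p):=\sup\{w(z)/w(p):\ w\text{ affine and positive on }W\}.
\]
For $W=\Do$, this equals $\max_\theta z(\theta)/p(\theta)$.

\begin{thm}\label{thm:kink}
Let $C\in\C_W$ be SLP and Posterior Separable. Let $p_t:=p+tv$, where $p\in W$, $v\in\T\setminus\{0\}$, and $t$ ranges over the open interval on which $p_t\in W$. Then:
\begin{enumerate}[label=(\roman*)]
\item The map $t\mapsto\kappa(p_t;v)$ has locally bounded variation.
\item For all but countably many $t$,
\[
\lim_{s\to t}\frac{e(p_t,p_s)}{|s-t|}=\kappa(p_t;v).
\]
\item For all $a<b$ and $\pi\in\Delta(W)$,
\[
\big|C^{H_{p_b}}(\pi)-C^{H_{p_a}}(\pi)\big|\le\int_a^b m(p_\pi\mid p_t)\,\kappa(p_t;v)\,dt.
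\]
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:kink}.
\end{proof}

Taking $p_b=p_\pi$ in (iii) gives a quantitative version of Theorem \ref{thm:main}: a cost with small kinks is close to the UPS cost $C^{H_{p_a}}$. By (ii), the right side of (iii) cannot be multiplied by a constant below one for \emph{any} cost that is not UPS. Part (i) explains why density suffices in Theorem \ref{thm:main}. A function of bounded variation that vanishes on a dense set vanishes almost everywhere.

To illustrate, take Example \ref{eg:mlr} with two states and identify beliefs with points of $(0,1)$. Then $\kappa(p;1)=1/(p(1-p))$, and $e(p,r)=(r-p)/(r(1-p))$ for $r>p$, in agreement with (ii).

\subsection{Representation}

\begin{definition}\label{def:rho}
A \emph{belief-dependent quasi-metric} is a family of maps $\rho_z:W\times W\to\R$, $z\in W$, such that:
\begin{enumerate}[label=(\alph*),noitemsep]
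\item $\rho_z(p,p)=0$ and $\rho_z(p,q)\le\rho_z(p,r)+\rho_z(r,q)$;
\item $z\mapsto\rho_z(p,q)$ is concave;
\item $q\mapsto\rho_q(p,q)$ is convex.
\end{enumerate}
It \emph{represents} $C\in\C_W$ if $C(\pi)=\E_\pi[\rho_q(p_\pi,q)]$ on $\Delta(W)$.
\end{definition}

We allow negative values, so $\rho_z(p,q)=H(q)-H(p)$ represents a UPS cost. More generally, a sum of a UPS cost and a Monotone quasi-metric cost has a representation that is constant in $z$. Representations that are affine in $z$ have the form $\sum_\theta z(\theta)d_\theta(p,q)$, so they let the price of moving beliefs depend on the true state.

\begin{thm}\label{thm:rep}
A cost $C\in\C_W$ is SLP and Posterior Separable if and only if it is represented by a belief-dependent quasi-metric. Concavity cannot be replaced by affinity: for $|\Theta|=2$, there is such a cost with rich domain that has no representation affine in $z$. In particular, this cost is not the sum of a UPS cost and a quasi-metric cost.
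\end{thm}
\begin{proof}
See Appendix \ref{app:rep}.
\end{proof}

The class is large. Once the kinks are big enough, SLP places no restriction on the smooth part of a Monotone cost.

\begin{prop}\label{prop:flex}
Let $C_0\in\C_W$ be Posterior Separable with a divergence $D_0$ that is convex in the posterior. Suppose that $D_0(\cdot\mid p)-D_0(\cdot\mid r)$ is $L\|p-r\|$-Lipschitz for all $p,r\in W$. Then $C_0+4L\,C_\MLR$ is SLP.
\end{prop}
\begin{proof}
See Appendix \ref{app:rep}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Sequential Learning Map}

We recall three definitions from BZ. Let $\Var(\pi):=\E_\pi\|q-p_\pi\|^2$, a UPS cost. A cost $C$ is \emph{Strongly Positive} if $C\succeq c\,\Var$ for some $c>0$.

A matrix-valued map $k$ is an \emph{upper kernel} of $C$ on $W$ if, for each $p\in W$ and $\epsilon>0$, there is a ball $B$ around $p$ such that
\[
C(\pi)\le\int_B(q-p_\pi)^\top\big(\tfrac12k(p)+\epsilon I\big)(q-p_\pi)\,d\pi(q)\qquad\text{for all }\pi\in\Delta(B).
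\]
It is a \emph{lower kernel} if the reverse inequality holds, with $-\epsilon$ in place of $\epsilon$, for all $\pi$ with $p_\pi\in B$. If some $k_C$ is both, then $C$ is \emph{Locally Quadratic} with kernel $k_C$. Kernels and Hessians are identified with their quadratic forms on $\T$.

Finally, $C$ \emph{favors learning via incremental evidence} (FLIEs) if $C\succeq\Phi(C|_{\mathbb O})$ for every open cover $\mathbb O$ of the priors at which learning is feasible. Here $C|_{\mathbb O}$ is $C$ restricted to the random posteriors supported in a single member of $\mathbb O$.

\begin{cor}\label{cor:map}
Let $C$ be a direct cost with domain contained in $\Delta(W)\cup\Ex^\varnothing$.
\begin{enumerate}[label=(\roman*)]
\item If $C$ is densely Flat and $\Phi(C)\in\C_W$, then $\Phi(C)$ is Posterior Separable if and only if it is UPS.
\item If $C$ is Strongly Positive and Locally Quadratic on $W$, then $\Phi(C)\in\C_W$, and
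\[
\Phi(C)\text{ is Posterior Separable}\iff C\text{ FLIEs and }k_C=\Hess H\text{ for some }H\in\mathbf C^2(W).
\]
\end{enumerate}
\end{cor}
\begin{proof}
See Appendix \ref{app:map}.
\end{proof}

BZ's Theorem 4 has ``UPS with a smooth, strongly convex potential'' on the left of this equivalence. Corollary \ref{cor:map} shows that when their test fails, no divergence represents the indirect cost, smooth or otherwise.

\subsection{Sequential Prior Invariance}

A cost is \emph{Prior Invariant} if $C(\sigma,p)=C(\sigma,p')$ whenever $p$ and $p'$ have the same support. It is \emph{Sequentially Prior Invariant} (SPI) if it is the indirect cost of a Prior Invariant direct cost. An experiment is \emph{bounded} if its log-likelihood ratios are bounded. At full-support priors, bounded experiments induce exactly the elements of $\Delta(\Do)$.

\begin{definition}
A cost $C$ with rich domain is a \emph{Paired Wald} cost if there are a (possibly empty) family of disjoint pairs $A=\{\theta,\theta'\}\subseteq\Theta$ and constants $\gamma_A>0$ such that, for all bounded $\sigma$ and $p\in\Do$,
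\[
C(\sigma,p)=\sum_{A=\{\theta,\theta'\}}\gamma_A\big[p(\theta)\KL(\sigma_\theta\mid\sigma_{\theta'})+p(\theta')\KL(\sigma_{\theta'}\mid\sigma_\theta)\big].
\]
\end{definition}

Here $\KL$ is the Kullback--Leibler divergence. These costs are UPS, with potential $\sum_A\gamma_A(q(\theta)-q(\theta'))\log(q(\theta)/q(\theta'))$. For $|\Theta|=2$ they are the \emph{Wald} costs. BZ's Theorem 6 shows that a Strongly Positive, Locally Quadratic, SPI, and UPS cost with rich domain must be a two-state Wald cost.

\begin{thm}\label{thm:spi}
For every $C$ with rich domain,
\[
\begin{aligned}
C\text{ is SPI, densely Linear, and densely Flat}&\iff C\text{ is SPI and UPS}\\
&\iff C\text{ is a Paired Wald cost.}
\end{aligned}
\]
\end{thm}
\begin{proof}
See Appendix \ref{app:spi}.
\end{proof}

So smoothness is automatic, whereas Strong Positivity matters. Under the technology that generates a Paired Wald cost, the DM first learns for free which pair contains the state, and then samples within that pair. BZ note that the Wald and MLR costs were the only known SPI costs; Paired Wald costs are further examples.

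\section{Extensions and Discussion}\label{sec:disc}

\subsection{Beyond Full-Support Posteriors}

Like BZ's Theorem 2, our results so far concern interior beliefs. They extend to posteriors on the boundary.

\begin{cor}\label{cor:bdry}
Let $C$ be SLP, finite on $\Ex$, and Posterior Separable on all of $\Ex$. If $C$ is densely Flat in $\Do$, then there is a convex $H:\Delta(\Theta)\to\R$ such that $C(\pi)=C^H(\pi)$ whenever $p_\pi\in\Do$.
\end{cor}
\begin{proof}
See Appendix \ref{app:bdry}.
\end{proof}

If $C$ is densely Flat within every face of the simplex, the corollary applies to each face. The potential then depends on the prior only through its support.

\subsection{Beyond Flatness}

Theorems \ref{thm:kink} and \ref{thm:rep} describe all posterior separable indirect costs in $\C_W$. We do not determine which of the kinked ones are SPI. The MLR cost is one, and Theorem \ref{thm:main}(ii) applies to any other that is not UPS. Classifying them remains open.

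\appendix
\section{Appendix}\label{app}

We often use Subadditivity for finite mixtures:
\begin{equation}\label{eq:sub}
C\Big(\sum_i\alpha_i\pi^i\Big)\le C\Big(\sum_i\alpha_i\delta_{p_{\pi^i}}\Big)+\sum_i\alpha_iC(\pi^i).
\end{equation}

\subsection{Preliminaries and Proof of Lemma \ref{lem:pot}}\label{app:prelim}

We first show that continuity need not be assumed.

\begin{lem}\label{lem:cont}
Let $C\in\C_W$ be SLP and $K\subseteq W$ compact.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $C$ is bounded on $\Delta(K)$.
\item There is $L<\infty$ such that $|C(\pi)-C(\pi')|\le L\eta$ whenever $\pi,\pi'\in\Delta(K)$ are the laws of random variables $X,Y$ with $\|X-Y\|\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $K$ is convex.

\noindent\textbf{Point (i).} For a polytope $P\subseteq W$ and $p\in P$, let $U_P(p):=\sup\{C(\pi):\pi\in\Delta(P),\,p_\pi=p\}$. This is finite. Indeed, each such $\pi$ has a mean-preserving spread on the vertices of $P$. The measures on the vertices with mean $p$ form a polytope, on which $C$ is finite and convex.

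Choose polytopes $P,P'\subseteq W$ with $K\subseteq\operatorname{int}P$ and $P\subseteq\operatorname{int}P'$. Fix $p_0\in K$. Take a simplex $Q$ with $p_0$ in its interior and vertices $y_j$, so small that $p_0+2(Q-Q)\subseteq P$ and $P+(Q-Q)\subseteq P'$.

Let $p=\sum_j\lambda_jy_j\in Q$, and let $\pi\in\Delta(P)$ have prior $p$. Let $\pi^j$ be the translate of $\pi$ by $y_j-p$. Then $\sum_j\lambda_j\pi^j\ge_\mps\pi$, so Monotonicity and \eqref{eq:sub} give
\[
C(\pi)\le C\Big(\sum_j\lambda_j\delta_{y_j}\Big)+\max_jU_{P'}(y_j).
\]
Also $\sum_j\lambda_j\delta_{y_j}\le_\mps\frac12\delta_p+\frac12\sum_j\lambda_j\delta_{2y_j-p}$, and each $2y_j-p$ lies in $P$. So the first term on the right is at most $\frac12U_P(p)$. Since $U_P(p)<\infty$, we get $U_P(p)\le2\max_jU_{P'}(y_j)$ for all $p\in Q$. Finitely many such simplices cover $K$.

\noindent\textbf{Point (ii).} Choose $c>0$ such that the closed $c$-neighborhood $K'$ of $K$ lies in $W$. Let $M$ bound $C$ on $\Delta(K')$. We show that $L=3M/c$ works. This is clear if $\eta\ge c/2$, so let $\epsilon:=\eta/c\in(0,1/2)$.

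Put $Z:=X+(Y-X)/\epsilon$, with law $\nu\in\Delta(K')$. Let $p,p',z$ be the means of $X,Y,Z$, so that $\|z-p'\|\le c$. Since $Y=(1-\epsilon)X+\epsilon Z$,
\[
\pi'\le_\mps(1-\epsilon)\pi+\epsilon\nu,\qquad
(1-\epsilon)\delta_p+\epsilon\delta_z\le_\mps(1-2\epsilon)\delta_{p'}+2\epsilon\,\beta(p',z-p').
\]
The second relation follows by pooling the atoms at $p'$ and $2p'-z$. By Monotonicity and \eqref{eq:sub}, $C(\pi')\le2\epsilon M+C(\pi)+\epsilon M$. Now exchange $\pi$ and $\pi'$.
\end{proof}

Partition the support of $\pi\in\Delta(W)$ into finitely many small cells and replace each cell by its conditional mean. By Lemma \ref{lem:cont}(ii), $C(\pi)$ is the limit of the costs of these finitely supported random posteriors, which have the same prior as $\pi$. We call this \emph{finite approximation}.

\begin{proof}[Proof of Lemma \ref{lem:pot}]
Clearly (b) implies (a). Under (c), $C$ is a supremum of UPS costs and hence SLP. Subtracting from $H_p$ a supporting affine function at $p$ gives a divergence, so (b) holds.

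Assume (a). The set of priors at which $C$ is Linear is closed in $W$: translate the two random posteriors in the definition and apply Lemma \ref{lem:cont}(ii). So $C$ is Linear at every $p\in W$.

Fix $p$. On the finitely supported elements of $\Delta(W)$ with prior $p$, the cost is convex and affine at midpoints, hence affine. It therefore extends to a linear functional on the finitely supported signed measures on $W$. Let $H_p(q)$ be its value at $\delta_q$. Then $H_p(p)=0$, and $C(\pi)=\E_\pi[H_p]$ for finitely supported $\pi$ with prior $p$.

Given $\pi\in\Delta(W)$ with any prior $r$, choose $z\in W$ and $\alpha\in(0,1)$ with $p=\alpha r+(1-\alpha)z$. Both
\begin{equation}\label{eq:pivot}
\widehat\pi:=\alpha\pi+(1-\alpha)\delta_z\qquad\text{and}\qquad\widehat\pi_1:=\alpha\delta_r+(1-\alpha)\delta_z
\end{equation}
have prior $p$. If $\pi$ is finitely supported, then $C(\widehat\pi)-C(\widehat\pi_1)=\alpha(\E_\pi[H_p]-H_p(r))$. Monotonicity makes the left side nonnegative, so $H_p$ is convex and hence continuous. By \eqref{eq:sub} the left side is at most $\alpha C(\pi)$, so $C^{H_p}(\pi)\le C(\pi)$. Finite approximation now gives \eqref{eq:ic}.

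For uniqueness, suppose that $\E_\pi[g]=g(p)$ for all finitely supported $\pi$ with prior $p$. By \eqref{eq:pivot}, $\E_\pi[g]=g(p_\pi)$ for all finitely supported $\pi$. So $g$ is affine.
\end{proof}

The next lemma is the key estimate. Note that a nonnegative affine function $w$ on $W$ satisfies $w(z)\le m(z\mid p)w(p)$. Also,
\[
1\le m(z\mid p)\le1+\frac{\|z-p\|}{\operatorname{dist}(p,\partial W)}\qquad\text{and}\qquad m(z\mid p)\le m(z\mid r)\,m(r\mid p),
\]
so $m$ is finite and continuous.

\begin{lem}\label{lem:key}
Let $C$ satisfy \eqref{eq:ic}, let $p,r\in W$, and put $g:=H_r-H_p$. There are affine functions $\ell^\pm$ with
\[
\ell^-\le g\le\ell^+\ \text{ on }W,\qquad\ell^-(r)=g(r),\qquad\ell^+(p)=g(p).
\]
If $2r-p\in W$, then for every $z\in W$ and every $\pi\in\Delta(W)$ with prior $z$,
\begin{equation}\label{eq:key}
\big|C^{H_r}(\pi)-C^{H_p}(\pi)\big|\le(\ell^+-\ell^-)(z)\le2\,m(z\mid p)\,C(\beta(r,r-p)).
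\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:ic}, $\E_\pi[g]\ge g(r)$ whenever $p_\pi=r$. So the convex envelope of $g$ on $W$ equals $g(r)$ at $r$. Since $W$ is open, the envelope is finite and has a supporting affine function $\ell^-$ at $r$. Exchanging $p$ and $r$ gives $\ell^+$.

Both $\E_\pi[g]$ and $g(z)$ lie in $[\ell^-(z),\ell^+(z)]$, which gives the first inequality in \eqref{eq:key}. For the second, let $\beta:=\beta(r,r-p)$. Then
\begin{align*}
(\ell^+-\ell^-)(p)&=g(p)-2\ell^-(r)+\ell^-(2r-p)\\
&\le g(p)-2g(r)+g(2r-p)=2\big[C^{H_r}(\beta)-C^{H_p}(\beta)\big]\le2\,C(\beta).
\end{align*}
Since $\ell^+-\ell^-$ is nonnegative and affine on $W$, the claim follows.
\end{proof}

Lemma \ref{lem:cont}(ii), applied to $\beta(r,y)$ and $\delta_r$, shows that $C(\beta(r,y))=O(\|y\|)$ locally uniformly in $r$. So \eqref{eq:key} implies that
\begin{equation}\label{eq:lip}
p\mapsto C^{H_p}(\pi)\ \text{ is locally Lipschitz on $W$, for each }\pi\in\Delta(W).
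\end{equation}

\subsection{Proof of Theorem \ref{thm:kink}}\label{app:kink}

\begin{proof}
\textbf{Point (iii).} By \eqref{eq:lip}, $G(t):=C^{H_{p_t}}(\pi)$ is locally Lipschitz. For $s$ near $t$, Lemma \ref{lem:key} with $(p,r)=(p_s,p_t)$ gives
\begin{equation}\label{eq:G}
|G(t)-G(s)|\le2\,m(p_\pi\mid p_s)\,C(\beta(p_t,(t-s)v)).
\end{equation}
Hence $|G'(t)|\le m(p_\pi\mid p_t)\kappa(p_t;v)$ wherever $G'(t)$ exists. Integrating gives (iii).

\noindent\textbf{Point (i).} Fix $a<a'<b'<b$ in the parameter interval. By adding affine functions, normalize $H_{p_t}(p_a)=H_{p_t}(p_b)=0$ for all $t$. Put $h_t(u):=H_{p_t}(p_u)$. Let $f_+(t)$ and $f_-(t)$ be the right and left derivatives of the convex function $h_t$ at $u=t$. Then $\kappa(p_t;v)=f_+(t)-f_-(t)$.

Let $s<t$ in $[a',b']$ be sufficiently close, and apply Lemma \ref{lem:key} with $(p,r)=(p_s,p_t)$. There is a constant $L$, independent of $s$ and $t$, such that $\ell^+-\ell^-\le L(t-s)$ on the segment $[p_a,p_b]$. Since $g$ vanishes at both endpoints, $\ell^-\le0\le\ell^+$ on this segment. Therefore
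\begin{equation}\label{eq:small}
|h_t-h_s|\le L(t-s)\quad\text{on }[a,b],
\end{equation}
and the slopes of $u\mapsto\ell^\pm(p_u)$ are at most $L'(t-s)$ in absolute value, where $L':=L/(b-a)$.

We have $h_t\ge h_s+\ell^-$ along the line, with equality at $u=t$. Comparing right derivatives at $t$, and using the convexity of $h_s$, gives
\[
f_+(t)\ge h_s'(t+)-L'(t-s)\ge f_+(s)-L'(t-s).
\]
We also have $h_t\le h_s+\ell^+$, with equality at $u=s$. Comparing left derivatives at $s$, and using the convexity of $h_t$, gives
\[
f_-(t)\ge h_t'(s-)\ge f_-(s)-L'(t-s).
\]
So both functions $t\mapsto f_\pm(t)+L't$ are nondecreasing on $[a',b']$. Their difference is $\kappa(p_t;v)$, which proves (i).

\noindent\textbf{Point (ii).} Taking the supremum in \eqref{eq:G} over $\pi$ with prior $p_t$ gives
\[
\limsup_{s\to t}\frac{e(p_t,p_s)}{|s-t|}\le\kappa(p_t;v)\qquad\text{for every }t.
\]
For the reverse bound, let $t\in(a',b')$ be a continuity point of both $f_+$ and $f_-$. This excludes only countably many points.

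For $s>t$, let $\pi$ be the random posterior on $\{p_a,p_s\}$ with prior $p_t$. By the normalization and \eqref{eq:small},
\begin{align*}
e(p_t,p_s)\ge C(\pi)-C^{H_{p_s}}(\pi)&=\frac{t-a}{s-a}(h_t-h_s)(s)-(h_t-h_s)(t)\\
&=[h_t(s)-h_t(t)]-[h_s(s)-h_s(t)]+O((s-t)^2)\\
&\ge(s-t)\,[f_+(t)-f_-(s)]+O((s-t)^2).
\end{align*}
For $s<t$, the support $\{p_s,p_b\}$ gives in the same way
\[
e(p_t,p_s)\ge(t-s)[f_+(s)-f_-(t)]+O((s-t)^2).
\]
Letting $s\to t$ proves the claim on $(a',b')$. Countably many such intervals cover the parameter interval.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
A UPS cost is SLP and Linear everywhere. The limit of $2C^H(\beta(p,\epsilon v))/\epsilon$ is the sum of the one-sided derivatives of $H$ at $p$ in the directions $v$ and $-v$. This sum vanishes for all $v$ exactly when $H$ is differentiable at $p$, which holds almost everywhere (Rockafellar, 1970, Theorems 25.2 and 25.5). This proves (i) and the ``$\Longrightarrow$'' direction.

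The conclusion of (ii) is incompatible with dense Flatness, so the ``$\Longleftarrow$'' direction follows from (ii). To prove (ii), let $C$ be SLP and densely Linear, and suppose that no triple $(U,v,c)$ as in (ii) exists. We show that $C$ is UPS. By Lemma \ref{lem:pot}, $C$ has local potentials. Fix $v\in\T\setminus\{0\}$.

\noindent\textbf{Step 1: Small kinks are generic.} The ratio $C(\beta(p,\epsilon v))/\epsilon$ is nondecreasing in $\epsilon$, because $H_p$ is convex. It is continuous in $p$ by Lemma \ref{lem:cont}(ii). So $\kappa(\cdot\,;v)$ is locally an infimum of continuous functions, and the sets $O_n:=\{p\in W:\kappa(p;v)<1/n\}$ are open. By our supposition, they are dense.

\noindent\textbf{Step 2: The potential is constant along $v$.} Let $p,p+bv\in W$, with $b>0$. Choose an open ball $V$ around $p$ with $V+[0,b]v\subseteq W$. For each $n$ and each open interval $I\subseteq[0,b]$ with rational endpoints, the set of $u\in V$ such that $u+Iv$ meets $O_n$ is open and dense in $V$. By Baire's theorem, the intersection of these countably many sets is dense.

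Let $u$ lie in the intersection. Then $t\mapsto\kappa(u+tv;v)$ vanishes at each of its continuity points in $(0,b)$. By Theorem \ref{thm:kink}(i), it vanishes almost everywhere. Theorem \ref{thm:kink}(iii) then gives $C^{H_u}=C^{H_{u+bv}}$. Letting $u\to p$ and using \eqref{eq:lip}, we obtain $C^{H_p}=C^{H_{p+bv}}$.

\noindent\textbf{Step 3: Conclusion.} Since $v$ was arbitrary and $W$ is convex, $C^{H_p}$ does not depend on $p$. By \eqref{eq:ic}, $C$ is UPS.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tight}}\label{app:tight}

\begin{proof}
Let $B$ have center $p_0$ and radius $R$.

\noindent\textbf{Point (i).} Put $\lambda_p:=\min\{\|p-p_0\|,R\}$ and $H_p(q):=\max\{\|q-p_0\|,\lambda_p\}$. We claim that $H_r-H_p$ is minimized at $r$. If $\lambda_r\ge\lambda_p$, it is nonnegative and vanishes at $r$. If $\lambda_r<\lambda_p$, then $\lambda_r=\|r-p_0\|$. In this case the function is at least $\lambda_r-\lambda_p$, with equality at $r$.

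So $C_1(\pi):=C^{H_{p_\pi}}(\pi)$ satisfies \eqref{eq:ic}. For $p\notin B$, the function $H_p$ is smooth near $p$. For $p$ in the interior of $B$, it is not differentiable at $p$. Thus $C_1$ is Flat outside $B$ but not densely Flat, so it is not UPS.

\noindent\textbf{Point (ii).} Let $g\ge0$ be smooth, nonzero, and supported in $B$. Let $H(q):=M\|q\|^2$, with $M$ so large that $H+g$ is convex. The cost $C_2:=\max\{C^H,C^{H+g}\}$ is SLP and Flat everywhere. At priors outside $B$ it equals $C^{H+g}$, so it is Linear there.

If $C_2$ were UPS, the uniqueness in Lemma \ref{lem:pot} would force $C_2=C^{H+g}$. But $C^H(\pi)>C^{H+g}(\pi)$ for a binary $\pi$ whose prior maximizes $g$ and which has an atom outside $B$.

The last statement follows from Theorem \ref{thm:main}, since a set that is not dense misses some ball.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:rep} and Proposition \ref{prop:flex}}\label{app:rep}

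\begin{proof}[Proof of Theorem \ref{thm:rep}]
\textbf{($\Longleftarrow$ direction)} Put $H_p(q):=\rho_q(p,q)$, which is convex by (c). If $p_\pi=r$, then (a), (b), and Jensen's inequality give
\[
C^{H_p}(\pi)\le\E_\pi[\rho_q(r,q)]+\E_\pi[\rho_q(p,r)]-\rho_r(p,r)\le C(\pi).
\]
So \eqref{eq:ic} holds.

\noindent\textbf{($\Longrightarrow$ direction)} Normalize $H_p(p)=0$. Let $z\mapsto\rho_z(p,r)$ be the concave envelope of $H_p-H_r$ on $W$. By Lemma \ref{lem:key}, it is finite and touches $H_p-H_r$ at $z=r$. Hence $\rho_r(p,r)=H_p(r)$, which gives (c) and the representation. Property (b) holds by construction. Property (a) holds because the concave envelope of a sum is at most the sum of the concave envelopes.

\noindent\textbf{The counterexample.} Identify beliefs with points of $W=(0,1)$. Let $d(p,q):=|\sin8(q-p)|$. This is a pseudo-metric with period $\tau\in(0.39,0.4)$ in $q$. Put $\psi(x):=\log(1+x)$ and
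\[
\rho_z(p,q):=\psi(z\,d(p,q))+100(q^2-p^2),\qquad F(q\mid p):=\psi(q\,d(p,q)).
\]
Since $\psi$ is increasing and concave with $\psi(0)=0$, properties (a) and (b) hold. The function $u(q):=q\,d(p,q)$ has only convex kinks, and satisfies $|u'|\le9$ and $u''\ge-80$ between them. Hence $F''(\cdot\mid p)\ge-161$ in the sense of distributions, and (c) holds.

Suppose that the resulting cost has a representation $\widetilde\rho$ that satisfies (a) and is affine in $z$. By the uniqueness argument in Lemma \ref{lem:pot},
\[
\widetilde\rho_q(p,q)=F(q\mid p)+100q^2+A_p(q)
\]
for some affine functions $A_p$. The functions $\ell_{pr}(z):=\widetilde\rho_z(p,r)-A_p(z)+A_r(z)$ are affine in $z$, and we extend them to $z=0$. By (a),
\[
\ell_{ps}(0)\le\ell_{pr}(0)+\ell_{rs}(0),\qquad\ell_{pr}(q)\ge F(q\mid p)-F(q\mid r),\qquad\ell_{pr}(r)=F(r\mid p).
\]

Let $p,r\in[0.45,0.55]$ and $x:=d(p,r)$. By periodicity, $\ell_{pr}(r\pm\tau)\ge\psi((r\pm\tau)x)$, while $\ell_{pr}(r)=\psi(rx)$. Extrapolating to $0$ gives
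\[
\frac{r\,\psi((r-\tau)x)-(r-\tau)\psi(rx)}{\tau}\le\ell_{pr}(0)\le\frac{(r+\tau)\psi(rx)-r\,\psi((r+\tau)x)}{\tau}\le\frac{x^2}{2\tau}.
\]
The last step uses $y-y^2/2\le\psi(y)\le y$. The left side is strictly positive when $x>0$, because $\psi(y)/y$ is strictly decreasing. So $\ell_{0.45,\,0.55}(0)>0$.

On the other hand, dividing $[0.45,0.55]$ into $N$ equal steps gives $\ell_{0.45,\,0.55}(0)\le N(0.8/N)^2/(2\tau)$. This tends to zero as $N\to\infty$, a contradiction. The argument did not use (c) for $\widetilde\rho$, so it rules out every sum of a UPS cost and a quasi-metric cost.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flex}]
Write $D:=D_\MLR$. Since $q\ge(1-D(q\mid p))\,p$ coordinatewise, $\|q-p\|\le2D(q\mid p)$. A minimum of products of positive numbers is at least the product of the minima, so (as in BZ, Lemma C.5)
\[
D(r\mid p)+D(q\mid r)-D(q\mid p)\ge D(r\mid p)D(q\mid r)\ge\tfrac14\|r-p\|\,\|q-r\|.
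\]
Let $H_p:=D_0(\cdot\mid p)+4L\,D(\cdot\mid p)$, which is convex. For $\pi$ with prior $r$,
\[
C^{H_r}(\pi)-C^{H_p}(\pi)\ge\big(-L+4L\cdot\tfrac14\big)\,\|r-p\|\,\E_\pi\|q-r\|=0.
\]
So \eqref{eq:ic} holds.
\end{proof}

\subsection{Proof of Corollary \ref{cor:map}}\label{app:map}

We use four results of BZ.
\begin{itemize}[noitemsep]
\item Theorem 3(i): if $H\in\mathbf C^2(V)$ and $\Hess H$ is an upper kernel of $C$ on an open convex $V\subseteq\Do$, then $\Phi(C)\le C^H$ on $\Delta(V)$.
\item Theorem 3(ii) and Lemma B.7: if $C$ is Strongly Positive and Locally Quadratic on $W$, then $\Phi(C)$ is Locally Quadratic on $W$ with the same kernel.
\item Lemma B.5: $C^H$ is Locally Quadratic on $W$ if and only if $H\in\mathbf C^2(W)$.
\item Theorem 4: for $C$ as in part (ii) and strongly convex $H\in\mathbf C^2(W)$, we have $\Phi(C)=C^H$ if and only if $C$ FLIEs and $k_C=\Hess H$.
\end{itemize}

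\begin{proof}
Since $\Phi(C)\preceq C$, the indirect cost is Flat wherever $C$ is. So (i) follows from Theorem \ref{thm:main}.

For (ii), the UPS cost with zero potential on $W$ lies below $C$, and hence below $\Phi(C)$. So $\Phi(C)$ is infinite outside $\Delta(W)\cup\Ex^\varnothing$. Next, let $V$ be open and convex with closure in $W$. It is covered by finitely many balls on which $C\le M\,\Var$, for some $M$. So BZ's Theorem 3(i), with $H=M\|\cdot\|^2$, shows that $\Phi(C)$ is finite on $\Delta(V)$. Thus $\Phi(C)\in\C_W$. Also, $C$ is Flat everywhere, because it has an upper kernel.

If $\Phi(C)$ is Posterior Separable, then $\Phi(C)=C^H$ by (i). Since $c\,\Var$ is SLP and lies below $C$ for some $c>0$, the potential $H$ is strongly convex. It lies in $\mathbf C^2(W)$ by the second and third results above. BZ's Theorem 4 then gives the right side of the equivalence. Conversely, if $k_C=\Hess H$, then Strong Positivity makes $H$ strongly convex, and the same theorem applies.
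\end{proof}

\subsection{Proof of Theorem \ref{thm:spi}}\label{app:spi}

The first equivalence is Theorem \ref{thm:main}. We prove the second. Products and ratios of vectors are taken coordinatewise.

\begin{proof}[Proof that an SPI and UPS cost is a Paired Wald cost]
Let $C=C^H=\Phi(C')$, with $C'$ Prior Invariant. Extend $H$ to $\R^\Theta_{++}$ by homogeneity of degree one, which preserves convexity. For a bounded experiment $\sigma$ with densities $f=(f_\theta)_\theta$ relative to $\mu:=\sum_\theta\sigma_\theta$, put
\[
F_\sigma(x):=\int H(xf)\,d\mu-H(x)\ge0,\qquad\overline F_\sigma:=\sup_{p\in\Do}F_\sigma(p).
\]
Then $F_\sigma$ is homogeneous and $F_\sigma(p)=C(\sigma,p)$. Since $C'\succeq C$ is Prior Invariant, $C'(\sigma,p)\ge\overline F_\sigma$. As $C$ is the largest SLP cost below $C'$, we obtain:
\begin{quote}
$(\ast)$ If $\widehat C$ is SLP and $\widehat C(\sigma,p)\le\overline F_\sigma$ for all bounded $\sigma$ and $p\in\Do$, then $\widehat C\preceq C$.
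\end{quote}

\noindent\textbf{Step 1: Concavity in the prior.} Let $a,b\in\R^\Theta_{++}$ with $a+b=\mathbf 1$. The UPS cost with potential $x\mapsto H(ax)+H(bx)$ assigns to $(\sigma,p)$ the value $F_\sigma(ap)+F_\sigma(bp)\le\overline F_\sigma$. By $(\ast)$, this value is at most $F_\sigma(p)$. So $F_\sigma$ is superadditive. Being also nonnegative and homogeneous, it satisfies
\begin{equation}\label{eq:har}
F_\sigma(x)\ge\min_\theta\frac{x_\theta}{y_\theta}\;F_\sigma(y)\qquad\text{for all }x,y\in\R^\Theta_{++}.
\end{equation}
In particular, $\overline F_\sigma<\infty$.

\noindent\textbf{Step 2: Smoothness.} For the two-signal experiment with likelihood vectors $(\mathbf 1\pm\epsilon u)/2$,
\[
F_\sigma(x)=\tfrac12\big[H(x+\epsilon xu)+H(x-\epsilon xu)\big]-H(x).
\]
By Alexandrov's theorem, $H$ has a second-order expansion at almost every point. Comparing with one such point through \eqref{eq:har} shows that these second differences are $O(\epsilon^2)$, locally uniformly in $x$ and uniformly in $\|u\|\le1$. So $H$ is differentiable and $\nabla H$ is locally Lipschitz.

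At the points of second-order expansion, define $Q(x):=\operatorname{diag}(x)\nabla^2H(x)\operatorname{diag}(x)$. Then \eqref{eq:har} gives
\begin{equation}\label{eq:Q}
Q(x)\ge\min_\theta\frac{x_\theta}{y_\theta}\;Q(y)
\end{equation}
in the positive semidefinite order. Hence $Q$ agrees almost everywhere with a continuous function. It follows that $H\in\mathbf C^2$ and that \eqref{eq:Q} holds everywhere.

\noindent\textbf{Step 3: Block structure.} By \eqref{eq:Q}, $N:=\ker Q(x)$ does not depend on $x$. By homogeneity, it contains $\mathbf 1$.

Let $u\in N$. Then $\nabla H$ is constant along the curve $t\mapsto xe^{tu}$. The set on which the gradient of a convex function takes a given value is convex. So $\nabla H$ is constant on the segment from $x$ to $xe^{tu}$, which gives $e^{tu}-\mathbf 1\in N$. The span of the vectors $e^{tu}$, $t\in\R$, contains the indicator of each level set of $u$. Taking a generic $u\in N$, we conclude that $N$ consists exactly of the vectors that are constant on the blocks of some partition $\mathcal A$ of $\Theta$.

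For $A\in\mathcal A$, put $H_A(x):=\sum_{\theta\in A}x_\theta\,\partial_\theta H(x)$. Since $\mathbf 1_A\in N$, the gradient of $H_A$ is $\mathbf 1_A\nabla H$. So $H_A$ depends only on the coordinates in $A$, and $H=\sum_AH_A$ by Euler's identity. Each $H_A$ is convex, homogeneous, and $\mathbf C^2$. It is linear if $|A|=1$. If $|A|\ge2$, its Hessian at the uniform belief $\bar p$ on $A$ is positive definite on the tangent space of $\Delta(A)$.

\noindent\textbf{Step 4: Each block is SPI.} Fix $A$ with $|A|\ge2$. On the state space $A$, let $C_A$ be the UPS cost with rich domain and potential $H_A$. Let $\overline C_A$ be the Prior Invariant cost with rich domain given by $\overline C_A(\sigma,p):=\sup_{p'\in\Delta^\circ(A)}C_A(\sigma,p')$. Let $C_A^*:=\Phi(\overline C_A)$, so that $C_A^*\succeq C_A$. On $\Theta$, define a cost with rich domain by
\[
\widehat C(\sigma,p):=p(A)\,C_A^*\big(\sigma|_A,\,p(\cdot\mid A)\big).
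\]

This cost is Monotone, since garbling $\sigma$ garbles $\sigma|_A$. It is also Subadditive. Indeed, conditioning a two-step strategy on the event $\theta\in A$ gives a two-step strategy on $A$, in which a second round with prior $r$ is reweighted by $r(A)/p(A)$. Multiplying the Subadditivity inequality for $C_A^*$ by $p(A)$ gives the one for $\widehat C$.

Since $C(\sigma,p)\ge p(A)C_A(\sigma|_A,p(\cdot\mid A))$ and $p(A)$ can approach one, we have $\widehat C(\sigma,p)\le\overline F_\sigma$. So $\widehat C\preceq C$ by $(\ast)$.

Now extend any bounded experiment on $A$ to $\Theta$ by giving all states outside $A$ the signal distribution of one fixed state in $A$. The other blocks then contribute nothing to $C$. So $\widehat C\preceq C$ yields $C_A^*\preceq C_A$. Hence $C_A=\Phi(\overline C_A)$ is SPI.

\noindent\textbf{Step 5: Each block is Strongly Positive.} By Step 3 and convexity, the Bregman divergence of $H_A$ at $\bar p$ is at least $c\|q-\bar p\|^2$ on $\Delta^\circ(A)$, for some $c>0$. So $\overline C_A(\sigma,p)\ge c\,\Var(\sigma,\bar p)$.

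Let $f^+$ and $f^-$ be the largest and smallest of the densities $f_\theta$, $\theta\in A$, and put $J:=(f^+-f^-)^2/f^+$. We have
\[
\Var(\sigma,p)=\int(p\cdot f)\,\Big\|\frac{pf}{p\cdot f}-p\Big\|^2d\mu .
\]
The integrand is at most $2J$ where $f^-\ge f^+/2$, and at most $2f^+\le8J$ elsewhere. For $p=\bar p$ it is at least $J/(2|A|^2)$. So $\Var(\sigma,p)\le16|A|^2\,\Var(\sigma,\bar p)$, and $\overline C_A$ is Strongly Positive. Since $\Var$ is SLP, $C_A=\Phi(\overline C_A)$ is Strongly Positive too.

Finally, $C_A$ is Locally Quadratic because $H_A\in\mathbf C^2$. By BZ's Theorem 6, $|A|=2$ and $C_A$ is a Wald cost. Summing over the blocks completes the proof.
\end{proof}

\begin{proof}[Proof that a Paired Wald cost is SPI]
Let $C$ be a Paired Wald cost. Complete its pairs with singletons to a partition $\mathcal A$ of $\Theta$. Define a Prior Invariant cost with rich domain by
\[
\overline C(\sigma,p):=\max_{A=\{\theta,\theta'\}}\gamma_A\max\{\KL(\sigma_\theta\mid\sigma_{\theta'}),\,\KL(\sigma_{\theta'}\mid\sigma_\theta)\},
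\]
with value zero if there are no pairs. Then $C\preceq C^*:=\Phi(\overline C)\preceq\overline C$. By finite approximation, it suffices to show that $C^*(\sigma,p)\le C(\sigma,p)$ when $p\in\Do$ and $\sigma$ has finitely many signals, each with positive probability in every state.

For a pair $A=\{\theta,\theta'\}$, let $\sigma^A$ give state $\theta$ the distribution $\sigma_\theta$, and every other state the distribution $\sigma_{\theta'}$. For a singleton $A=\{\theta\}$, let $\sigma^A$ give every state the distribution $\sigma_\theta$; this costs nothing. In both cases $\sigma^A$ agrees with $\sigma$ on $A$. We claim that, for a pair $A$ and $q\in\Do$,
\begin{equation}\label{eq:pair}
C^*(\sigma^A,q)\le\gamma_A\big[q(\theta)\KL(\sigma_\theta\mid\sigma_{\theta'})+(1-q(\theta))\KL(\sigma_{\theta'}\mid\sigma_\theta)\big].
\end{equation}
Indeed, the open segment from $\delta_\theta$ to $q(\cdot\mid\Theta\setminus\{\theta\})$ is a copy of the two-state belief space. On it, $C^*$ is an SLP cost that lies below $\gamma_A$ times the maximum of the two directed KL divergences. By BZ's Lemma C.8(i), the indirect cost of this maximum is the Wald cost with coefficient one. This gives \eqref{eq:pair}.

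Consider the following strategy. In the first round, the DM observes the true block with probability $1-\eta$, and a uniformly random block otherwise. This costs nothing under $\overline C$. After seeing block $A$ and forming the posterior $q^A$, she runs $\sigma^A$ and then forgets $A$. The result is an experiment $\sigma^\eta=\sigma+O(\eta)$, and
\[
C^*(\sigma^\eta,p)\le\sum_A\Pr(A)\,C^*(\sigma^A,q^A).
\]
As $\eta\to0$, we have $\Pr(A)q^A(\theta)\to p(\theta)\mathbf 1\{\theta\in A\}$. So \eqref{eq:pair} gives $\limsup_{\eta\to0}C^*(\sigma^\eta,p)\le C(\sigma,p)$.

Finally, put $\epsilon:=\sqrt\eta$ and write $\sigma=(1-\epsilon)\sigma^\eta+\epsilon\widehat\sigma^\eta$. Then $\widehat\sigma^\eta\to\sigma$, so $\widehat\sigma^\eta$ is an experiment with positive entries for small $\eta$. The experiment $\sigma$ is a garbling of the random choice between $\sigma^\eta$ and $\widehat\sigma^\eta$. Therefore $C^*(\sigma,p)\le C^*(\sigma^\eta,p)+\epsilon\,\overline C(\widehat\sigma^\eta,p)$. Letting $\eta\to0$ completes the proof.
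\end{proof}

\subsection{Proof of Corollary \ref{cor:bdry}}\label{app:bdry}

\begin{proof}
For $p\in\Do$, the function $H_p:=D(\cdot\mid p)$ is finite on $\Delta(\Theta)$. The argument around \eqref{eq:pivot} applies on the closed simplex. It shows that $H_p$ is convex and that $C^{H_p}(\pi)\le C(\pi)$ for finitely supported $\pi$.

Let $p,r\in\Do$ and $g:=H_r-H_p$. By Theorem \ref{thm:main} and the uniqueness in Lemma \ref{lem:pot}, $g$ agrees on $\Do$ with an affine function $\ell$. Let $q$ be a boundary belief. Take a binary $\pi$ with prior $r$, one atom at $q$, and the other in $\Do$. Then $\E_\pi[g]\ge g(r)$, so $g(q)\ge\ell(q)$. Using the prior $p$ instead gives $g(q)\le\ell(q)$. Hence $g$ is affine on $\Delta(\Theta)$, and any $H_p$ serves as $H$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Banerjee, A., X. Guo, and H. Wang (2005). ``On the Optimality of Conditional Expectation as a Bregman Predictor.'' \emph{IEEE Transactions on Information Theory} 51, 2664--2669.
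\item Bloedel, A. W., and W. Zhong (2025). ``The Cost of Optimally Acquired Information.'' arXiv:2511.05466.
\item Caplin, A., M. Dean, and J. Leahy (2022). ``Rationally Inattentive Behavior: Characterizing and Generalizing Shannon Entropy.'' \emph{Journal of Political Economy} 130, 1676--1715.
\item Denti, T., M. Marinacci, and A. Rustichini (2022). ``Experimental Cost of Information.'' \emph{American Economic Review} 112, 3106--3123.
\item Kamenica, E., and M. Gentzkow (2011). ``Bayesian Persuasion.'' \emph{American Economic Review} 101, 2590--2615.
\item Li, Z., and T. Liu (2026). ``Ranking Experiments under Sequential Sampling.'' arXiv:2608.19897.
\item Milgrom, P., and I. Segal (2002). ``Envelope Theorems for Arbitrary Choice Sets.'' \emph{Econometrica} 70, 583--601.
\item Morris, S., and P. Strack (2019). ``The Wald Problem and the Relation of Sequential Sampling and Ex-Ante Information Costs.'' Working paper.
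\item Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.
\item Zhong, W. (2020). ``The Indirect Cost of Information.'' arXiv:1809.00697.
\end{list}

\end{document}
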